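\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Essential triangulations from link diagrams]{Essential ideal triangulations from diagrams of arbitrary hyperbolic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every hyperbolic link has a diagram for which the ideal triangulation of D.~Thurston and Yokota has no edge homotopic into a cusp. The diagram can be taken to be a closed braid on the minimal number of strands, or to have size linear in the crossing number of the link. Its hyperbolicity equations therefore have a solution describing the complete structure. We also show that this solution is a non-degenerate critical point of the potential function, as the saddle point approach to the volume conjecture requires.
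\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $M$ denotes the complement of a hyperbolic link $L\subset S^3$. A diagram $D$ of $L$ gives a triangulation $\cT$ of $M$ with four tetrahedra at each crossing and two auxiliary vertices $P_\pm$. Pushing these vertices into the cusp at a chosen \emph{base segment} of $D$ turns $\cT$ into an ideal triangulation $\cS$ of $M$. The approach of D.~Thurston \cite{Th} and Yokota \cite{Y} to the volume conjecture \cite{K,MM} rests on $\cS$, because its hyperbolicity equations are the critical point equations of a potential function read off from the Kashaev invariant.

This approach needs a \emph{geometric solution} of the equations, that is, one describing the complete hyperbolic structure. Call an ideal arc \emph{essential} if it cannot be properly homotoped into a cusp. A geometric solution, possibly with flat or negatively oriented tetrahedra, exists exactly when all edges of $\cS$ are essential (see \cite{SY,ST}). Sakuma and Yokota \cite{SY} proved that this is so when $D$ is reduced and alternating.

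Our aim is to remove the hypothesis that $L$ is alternating. We call a crossing \emph{essential} if the vertical arc between its two strands is essential. A base segment is \emph{admissible} if the collapsing of $\cT$ does produce an ideal triangulation of $M$; this is made precise in Section 2.

\begin{theorem}\label{main}
Every hyperbolic link $L$ has a diagram $D$ with an admissible base segment such that all edges of $\cS$ are essential. In particular, the hyperbolicity equations of $\cS$ have a geometric solution. Moreover, $D$ can be chosen in either of the following ways.
\begin{enumerate}
\item Given any braid $\psi\in B_n$ whose closure is $L$, the diagram $D$ is the closure of a word representing $\psi$ in $B_n$.
\item Given any diagram of $L$ with $c$ crossings, $k$ of which are inessential, the diagram $D$ has at most $c+4k+56\log_2c+600$ crossings.
\end{enumerate}
\end{theorem}

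By (1), the number of strands can be the braid index of $L$, which is best possible. By (2), we can bound the size of $D$ in terms of the crossing number $c(L)$.

\begin{corollary}\label{cor}
The diagram in Theorem \ref{main} can be chosen with at most $5c(L)+O(\log c(L))$ crossings. If $L$ has a semi-adequate or homogeneous diagram with $c$ crossings, none nugatory, then $c+O(\log c)$ crossings suffice. In particular, $c(L)+O(\log c(L))$ crossings suffice for adequate links. The implied constants are absolute.
\end{corollary}

Alternating knots were also treated independently by Garoufalidis, Moffatt and D.~Thurston \cite{GMT}, using small cancellation theory. Later, McPhail-Snyder \cite{MS} studied the uncollapsed triangulation $\cT$. There the auxiliary vertices may be sent to generic points of $\partial\mathbb H^3$, so that only the crossings need to be essential. He called such diagrams \emph{arc-faithful} and conjectured that every hyperbolic knot has one. Hang \cite{H} recently proved this conjecture by rewriting braid words, and his is the work closest to ours. The move in Section 3 is the planar form of his replacement of one letter by five, and Lemma \ref{hang} is essentially his theorem.

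Arc-faithfulness does not settle the question for $\cS$. In $\cS$ the vertices $P_\pm$ are forced to lie at one particular parabolic fixed point, and every edge that ended at $P_\pm$ imposes a further condition. Nor can $\cT$ replace $\cS$ in the ordinary saddle point method, since the freedom of $P_\pm$ prevents its geometric solutions from being isolated. Diagrams for which $\cS$ is essential are the \emph{essential open diagrams} of Garoufalidis and Yoon \cite{GY}, on which the Ohtsuki--Takata invariant \cite{OT} is defined (see also \cite{P}). To our knowledge, their existence was not known for general hyperbolic knots. Our main step is to create, by winding strands around each other, a base segment whose parabolic fixed point occurs nowhere else in the diagram.

Two natural questions are left open. We do not know whether $D$ can always have exactly $c(L)$ crossings, as it can for alternating links by \cite{SY}. We also do not know whether all tetrahedra can be made positively oriented.

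Section 2 recalls $\cT$ and $\cS$ and gives a criterion for the edges to be essential. Section 3 studies the move that produces the base segment. Theorem \ref{main} and its corollary are proved in Section 4. In Section 5 we show that the geometric solution is a non-degenerate critical point of the potential function.

\section{Triangulations derived from link diagrams}

Let $D\subset S^2$ be a diagram of $L$ with $c$ crossings. As $L$ is non-split, $D$ is connected and every component has both over- and under-crossings. The edges of the $4$-valent graph $D$ are called \emph{segments}. A segment is \emph{alternating} if it is over at one end and under at the other. An \emph{overpass} is a maximal chain of segments joined through over-crossings; thus a segment that is under at both ends is an overpass by itself. \emph{Underpasses} are defined dually. There are $c$ overpasses, $c$ underpasses and $c+2$ regions.

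Identify $S^3\setminus\{P_+,P_-\}$ with $S^2\times\mathbb R$. For a segment $l$, let $A(l)$ and $B(l)$ be the vertical arcs from $l$ to $P_+$ and to $P_-$. For a crossing $Z$, let $C(Z)$ be the vertical arc between its strands. For a region $R$, let $C(R)$ be the vertical line through $R$ from $P_+$ to $P_-$. These arcs are the edges of $\cT$, where $A(l)$ depends only on the overpass containing $l$, and $B(l)$ only on the underpass (see \cite{W,CKK} and \cite[\S2]{SY}).

A \emph{corner} $g=(Z,R,\alpha,\beta)$ is a sector at a crossing $Z$, lying in a region $R$ between an over-segment $\alpha$ and an under-segment $\beta$. Each corner carries one tetrahedron $S_g$ of $\cT$, with the following faces.
\begin{itemize}
\item For $l=\alpha,\beta$, the \emph{vertical} face has edges $A(l),B(l),C(R)$. It is shared with the corner of $R$ at the other end of $l$.
\item The \emph{upper} face has edges $A(\alpha),A(\beta),C(Z)$. It is shared with the other corner at $Z$ along $\beta$.
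\item The \emph{lower} face has edges $B(\alpha),B(\beta),C(Z)$. It is shared with the other corner at $Z$ along $\alpha$.
\end{itemize}

Fix an alternating segment $l_0$ as the base segment, and call the two regions beside it the \emph{base regions}. We say that $A(l_0)$, $B(l_0)$, the edges $C(R)$ of the base regions, and the two vertical faces along $l_0$ are \emph{collapsed}. One obtains $\cS$ by shrinking them into the cusp and flattening the tetrahedra that contain them \cite{Y,SY}. For a general diagram this need not give a triangulation of $M$, and we use the dual picture to say when it does.

The polyhedron dual to $\cT$ is a spine of the link exterior with two balls removed. Deleting the open $2$-cells dual to $A(l_0)$ and $B(l_0)$ joins these balls to the boundary, and so gives a spine of the exterior itself. The $1$-cells dual to the two collapsed faces are now free, and we collapse through them the $2$-cells dual to the two collapsed edges $C(R)$. Let $\cP$ be the resulting spine. We call $l_0$ \emph{admissible} if $\cP$ is special, that is, if it is a simple polyhedron whose $1$-strata are open intervals and whose $2$-strata are open discs. In this case $\cP$ is dual to an ideal triangulation of $M$ \cite[\S1.1]{Ma}, and this triangulation is $\cS$. Its tetrahedra are the $S_g$ with no collapsed edge. Its edges are represented by the uncollapsed edges of $\cT$, prolonged from $P_+$ and $P_-$ along $A(l_0)$ and $B(l_0)$.

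Next we translate essentiality into algebra. Regard $G=\pi_1(M,P_+)$ as a Kleinian group, and let $\Pi$ be its set of parabolic fixed points. A non-trivial element of $G$ that fixes a point of $\Pi$ is parabolic, and so fixes no other point. Choose a reference region $\Omega$. The \emph{label} $h_R\in G$ of a region $R$ is the class of the loop $C(R)C(\Omega)^{-1}$. If $R$ and $R'$ are the two sides of a segment $l$, the \emph{jump} from $R$ to $R'$ is $h_{R'}h_R^{-1}$. This is the Wirtinger generator of $l$ or its inverse. Its fixed point $p(l)\in\Pi$ is the \emph{top color} of $l$, and
\[
p^-(l)=h_R^{-1}p(l)=h_{R'}^{-1}p(l)
\]
is the \emph{bottom color} of $l$.

Jumps and top colors do not depend on $\Omega$. They are constant along overpasses, while bottom colors are constant along underpasses. When a strand passes under a segment in a direction whose jump is $\theta$, its own jumps are conjugated by $\theta$, and its top color is moved by $\theta$. An isotopy of $L$ supported over a disc in $S^2$ changes none of these data outside the disc.

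\begin{lemma}\label{crit}
A crossing is essential if and only if its over- and under-segments have different top colors. Suppose that $l_0$ is admissible and that $\Omega$ is a base region, and put $u=p(l_0)=p^-(l_0)$. Then all edges of $\cS$ are essential if the following hold.
\begin{enumerate}
\item Every crossing is essential.
\item $p(l)\ne u$ for $l$ outside the overpass of $l_0$, and $p^-(l)\ne u$ for $l$ outside the underpass of $l_0$.
\item $h_Ru\ne u$ for every region $R$ other than the base regions.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $C(\Omega)$ to an arc in $\mathbb H^3$ from the base point $\tilde P_+$ to a point $\tilde P_-$. The lifts of $A(l)$ and $B(l)$ starting at $\tilde P_+$ and $\tilde P_-$ end at $p(l)$ and $p^-(l)$. A lift of $S_g$ has vertices $\tilde P_+$, $h_R\tilde P_-$, $p(\alpha)$, $p(\beta)$. In $\cS$ both $\tilde P_+$ and $\tilde P_-$ are replaced by $u$. Hence $C(Z)$, $A(l)$, $B(l)$, $C(R)$ give arcs with ends $(p(\alpha),p(\beta))$, $(u,p(l))$, $(u,p^-(l))$, $(u,h_Ru)$. An ideal arc is essential exactly when the ends of its lift are distinct.
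\end{proof}

Finally, orient $L$. The \emph{index} of an element of $G$ is its linking number with $L$, and the index of a region is that of its label; this is the Alexander numbering. The corners at a crossing have indices $i,i-1,i-2,i-1$ in cyclic order, for some $i$. We call $\Omega$ a \emph{peak} if its index exceeds that of every other region. When $D$ has a peak, we use it as the reference region. We then let $F(D)\subset\Pi$ consist of all top colors, all bottom colors, and all points of $\Pi$ fixed by the label of some region other than $\Omega$. These labels have negative index and so are non-trivial. Therefore
\begin{equation}\label{count}
|F(D)|\le 3c+1 .
\end{equation}

\section{Encircling a crossing}

Let $X$ be a crossing, $R_0$ the region at one of its corners, and $l$ a segment on the boundary of $R_0$. Push a finger of $l$ across $R_0$ to that corner, and then horizontally between the two strands of $X$, until it surrounds the crossing. We call this isotopy \emph{encircling $X$ by $l$}. The result is Figure 1 or its reflection in a vertical line.

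\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1,thick,font=\small]
\draw (225:2.3)--(225:1.62) (225:1.38)--(225:.12) (45:.12)--(45:1.38) (45:1.62)--(45:2.3);
\draw (135:2.3)--(315:2.3);
\draw (-0.39,-2.3)--(255:1.5) arc (255:140:1.5);
\draw (130:1.5) arc (130:-40:1.5);
\draw (-50:1.5) arc (-50:-75:1.5)--(0.39,-2.3);
\node at (0,-.35) {$X$};
\node at (215:1.78) {$Y_1$}; \node at (145:1.78) {$Y_2$};
\node at (35:1.78) {$Y_3$}; \node at (325:1.78) {$Y_4$};
\node at (240:.9) {$e_1$}; \node at (120:.8) {$e_2$};
\node at (60:.8) {$e_3$}; \node at (300:.9) {$e_4$};
\node at (225:2.55) {$e_1'$}; \node at (135:2.55) {$e_2'$};
\node at (45:2.55) {$e_3'$}; \node at (315:2.55) {$e_4'$};
\node at (-.62,-1.95) {$f_0$}; \node at (180:1.72) {$f_1$};
\node at (90:1.72) {$f_2$}; \node at (0:1.72) {$f_3$};
\node at (.62,-1.95) {$f_4$};
\node at (180:1) {$\Delta_1$}; \node at (90:1.15) {$\Delta_2$}; \node at (0:1) {$\Delta_3$};
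\node at (180:2.5) {$R_1$}; \node at (90:2.3) {$R_2$}; \node at (0:2.5) {$R_3$};
\end{tikzpicture}
\caption{}
\end{figure}

The finger consists of segments $f_0,\dots,f_4$ separated by four new crossings $Y_1,\dots,Y_4$. It is over at $Y_1,Y_3$ and under at $Y_2,Y_4$. The segment $e_i$ joins $X$ to $Y_i$, and $e_i'$ is its continuation beyond $Y_i$. For $i=1,2,3$, the segment $f_i$ separates a new triangle $\Delta_i$ from what remains of an old region $R_i$.

Let $h$ be the label of $R_0$. Before the move, let $s$, $t$, $\tau$ be the jumps out of $R_0$ across the over-strand of $X$, the under-strand of $X$, and $l$, respectively. Let $a$, $b$, $x$ be their fixed points. The jump into the finger is $\tau$ along $f_0,f_1,f_4$, and is $s\tau s^{-1}$ along $f_2,f_3$. So the labels are
\begin{equation}\label{labels}
\begin{array}{c|cccccc}
 &R_1&R_2&R_3&\Delta_1&\Delta_2&\Delta_3\\ \hline
\text{label}&th&sth&sh&\tau th&s\tau th&s\tau h
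\end{array}
\end{equation}
and the colors are
\begin{equation}\label{colors}
\begin{array}{c|cccccccc}
 & f_0,f_4 & f_1 & f_2 & f_3 & e_1 & e_2 & e_3 & e_4\\ \hline
p & x & x & sx & sx & \tau b & a & s\tau b & a\\
hp^- & x & t^{-1}x & t^{-1}x & x & b & t^{-1}\tau^{-1}a & b & \tau^{-1}a
\end{array}
\end{equation}
All other segments and regions inherit their colors and labels from the old diagram. In particular,
\begin{equation}\label{five}
X,Y_1,\dots,Y_4\text{ are all essential if }x\ne a,\ x\ne b,\ \tau b\ne a.
\end{equation}

The second part of the next lemma is due to Hang \cite{H}, and the first is a planar variant.

\begin{lemma}\label{hang}
\begin{enumerate}
\item If $L$ has a diagram with $c$ crossings, $k$ of them inessential, then it has a diagram with $c+4k$ crossings, all essential.
\item In a closed braid diagram of $L$, every inessential letter can be replaced by a word that represents the same braid and has only essential crossings.
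\end{enumerate}
\end{lemma}

\begin{proof}
At an inessential crossing all four segments have the same top color $a=b$. By \eqref{five}, encircling it by a segment of any other top color replaces it by five essential crossings.

(1) Suppose that some crossing is inessential but none can be treated in this way. Then all segments bounding the four regions at an inessential crossing have its color. Its neighboring crossings are therefore inessential, with the same color. Since the diagram is connected, all Wirtinger generators have a common fixed point, which is impossible. So the inessential crossings can be removed one at a time.

(2) The jumps across the strands at any level of the braid generate $G$. Hence some strand at the level of the letter has top color different from $a$. Take a nearest one, and slide it under the intervening strands. These have color $a$, so the color of the moving strand stays different from $a$, and the new crossings are essential. Encircle the crossing by this strand, and slide the strand back. The encircling replaces $\sigma_i^{\epsilon}$ by $\sigma_j^{-\epsilon}\sigma_i^\epsilon\sigma_j^\epsilon\sigma_i^\epsilon\sigma_j^{-\epsilon}$ with $j=i\pm1$, so the result is again a braid word.
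\end{proof}

The segment $f_2$ is alternating. Its overpass is $f_2\cup f_3$ and its underpass is $f_1\cup f_2$. By \eqref{colors}, both of its colors are changed by the move, which makes it a candidate for the base segment.

\begin{proposition}\label{base}
Let $D$ be a diagram of $L$ with a peak $\Omega$, and let $X$ be a crossing with a corner in $\Omega$. Assume that all other crossings are essential. Encircle $X$ from the corner opposite to $\Omega$, and assume that
\begin{equation}\label{cond}
sx\notin F(D),\qquad \tau b\notin\{a,sx\},\qquad \tau^{-1}a\ne t^{-1}x .
\end{equation}
Then $f_2$ is an admissible base segment of the new diagram, and all edges of $\cS$ are essential.
\end{proposition}

\begin{proof}
The base regions are $R_2=\Omega$ and $\Delta_2$. We have $h=(st)^{-1}$ and $u=sx$. Since $a$ and $sb$ are top colors of $D$, the first condition in \eqref{cond} gives $x\ne a,b$.

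We begin with the conditions of Lemma \ref{crit}. All crossings are essential by \eqref{five}. The colors and labels inherited from $D$ cause no difficulty, because $u\notin F(D)$. The remaining top colors are $\tau b$ and $s\tau b$, and the remaining bottom colors are $s\tau^{-1}a$ and $st\tau^{-1}a$. These differ from $sx$ by \eqref{cond} and $x\ne a,b$. The labels of $\Delta_1$ and $\Delta_3$ send $u$ to $x$ and to $s\tau t^{-1}x$, which differ from $sx$ because $x\ne a,b$.

It remains to show that $\cP$ is special. Since $\Omega$ is a peak of $D$, each crossing other than $Y_2,Y_3$ has at most one corner in a base region, and $Y_1,Y_4$ have none. The collapsed edges are
\[
A(f_2)=A(f_3),\qquad B(f_1)=B(f_2),\qquad C(\Omega),\qquad C(\Delta_2).
\]
Each of the four tetrahedra along $f_2$ contains a collapsed face and no further collapsed edge. The other tetrahedra along $f_1$, along $f_3$, or in a base region contain exactly one collapsed edge. The rest contain none, and we call them \emph{intact}. The links in $\cP$ of the dual vertices are a circle, a theta graph and the complete graph $K_4$, respectively. Thus $\cP$ is simple.

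Consider the $1$-strata. A triple line passes through a tetrahedron with one collapsed edge by way of the two faces that do not contain this edge. For a corner in a base region, these faces lead to the neighboring corners at the same crossing, which are intact. For a corner along $f_1$ at $Y_1$, the upper face leads to an intact corner along $f_0$. The two corners along $f_1$ at $Y_2$ share their upper face, and the one in $\Delta_1$ leads along $e_2$ to an intact corner at $X$. The corners along $f_3$ are treated symmetrically. So every triple line ends at a true vertex, and the $1$-strata are intervals.

Each $2$-stratum is homotopy equivalent to a component of the following complex $\cK$. Its vertices are the uncollapsed edges of $\cT$. Each face of $\cT$ with exactly one collapsed edge gives an edge of $\cK$, joining the other two edges of the face. Each tetrahedron along $f_2$ gives a triangle. Explicitly, the edges of $\cK$ join
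\begin{itemize}
\item $A(l)$ to $B(l)$, for every side $l\ne f_2$ of a base region;
\item $A(f_1)$ to $C(\Delta_1)$ and $C(R_1)$, and $B(f_3)$ to $C(\Delta_3)$ and $C(R_3)$;
\item $C(Y_1)$ to $B(e_1)$, and $C(Y_4)$ to $A(e_4)$;
\item $C(Y_2)$ to the three vertices of the path $B(e_2),A(e_2),B(e_2')$, and $C(Y_3)$ to the three vertices of the path $A(e_3),B(e_3),A(e_3')$.
\end{itemize}
The four triangles fill in the cones over the last two paths. Collapse these cones onto the paths, and remove the leaves $B(e_2)$, $A(e_3)$, $C(Y_1)$, $C(Y_4)$, $C(\Delta_1)$, $C(\Delta_3)$. What remains is a graph whose edges are $A(f_1)C(R_1)$, $B(f_3)C(R_3)$, and $A(l)B(l)$ for the sides $l\ne f_2$ of $\Omega$. We must show that it has no cycle.

Suppose that a cycle uses only edges $A(l)B(l)$. A non-alternating segment gives a leaf, and every overpass or underpass contains at most two alternating segments. So the cycle runs through all alternating segments of some component of $L$, and these all lie on $\partial\Omega$. Take the longitude of this component that runs above its over-crossings, runs below its under-crossings, and changes level on the side of $\Omega$. It is freely homotopic to a power of the trivial loop $C(\Omega)C(\Omega)^{-1}$. This contradicts the incompressibility of the cusp.

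Any other cycle requires $R_1=R_3$, whence $s=t$ by \eqref{labels}. It contains a path of edges $A(l)B(l)$ from $A(f_1)$ to $B(f_3)$. As $p(l)=p^-(l)$ on $\partial\Omega$, this path gives $p(f_1)=p^-(f_3)$, that is, $x=s^2x$. This contradicts $x\ne a$. Hence the components of $\cK$ are contractible, and the $2$-strata are discs.
\end{proof}

\section{Proof of Theorem \ref{main}}

In both cases we construct a diagram that satisfies the hypotheses of Proposition \ref{base}.

\subsection*{Closed braids}
Since $L$ is hyperbolic, $n\ge3$. Let $\Omega$ be the region that meets the braid axis and is bounded by the $n$th strand. Orient $L$ along the braid, in the direction that makes $\Omega$ a peak. Let $\mu_1,\dots,\mu_n$ be the jumps towards $\Omega$ across the strands at the end of a word for $\psi$. They generate $G$.

We claim that some product $\mu_j\mu_i$ with $i<j$ is loxodromic. Write $\la\ ,\ \ra$ for the determinant on $\C^2$, and represent $\mu_i$ by the matrix $\eta\mapsto\eta+\la v_i,\eta\ra v_i$. Then $\operatorname{tr}\mu_j\mu_i=2-\la v_i,v_j\ra^2$. If all $\la v_i,v_j\ra$ were real, the real span of the $v_i$ would be an invariant real plane, and $G$ would preserve a circle. This is impossible, since $M$ has finite volume. So some $\la v_i,v_j\ra$ is not real, and the corresponding trace lies outside $[-2,2]$.

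Let $\chi$ be the braid that slides the $j$th strand over the others to position $n$, and then the $i$th strand to position $n-1$. This does not change the jumps of these two strands. Apply Lemma \ref{hang}(2) to a word of the form $(\psi\chi)\chi^{-1}$. We obtain a word $W_1W_2$ for $\psi$ with only essential crossings, such that the product $\gamma$ of the last two jumps between $W_1$ and $W_2$ is loxodromic. For $N\ge0$, let $D_N$ be the closure of
\[
W_1\,\sigma_{n-1}^{2N+1}\,\sigma_{n-1}^{-2N-1}\,W_2 .
\]
The last two strands have different colors, so the inserted crossings are essential. A full twist $\sigma_{n-1}^2$ conjugates their jumps by $\gamma^{\pm1}$. After replacing $\gamma$ by its inverse if necessary, we may take the exponent to be $1$. The full twist then moves their top and bottom colors by $\gamma$, and conjugates the label of the region between them by $\gamma$. Hence
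\[
F(D_N)\subset\Phi:=\bigcup_{j\in\Z}\gamma^jF(D_0).
\]
The set $\Phi\subset\Pi$ accumulates only at the attracting and repelling fixed points $\xi_+$, $\xi_-$ of $\gamma$, and these points are not in $\Pi$.

Let $X$ be the last of the inserted positive letters, and encircle it by the $(n-2)$nd strand. The result is again the closure of a word for $\psi$. Let $s,t,\tau,a,b,x$ be the data of this move for $N=0$. For general $N$, the elements $s,t$ are conjugated by $\gamma^N$, while $\tau$ is unchanged. Put $x_N=\gamma^{-N}x$ and $\tau_N=\gamma^{-N}\tau\gamma^N$. After applying $\gamma^{-N}$, we see that \eqref{cond} follows from
\begin{equation}\label{condN}
sx_N\notin\Phi,\qquad \tau_Nb\notin\{a,sx_N\},\qquad \tau_N^{-1}a\ne t^{-1}x_N .
\end{equation}

Let $N\to\infty$. Then $x_N\to\xi_-$. Also $\tau\gamma^Nb\to\tau\xi_+\ne\xi_+$, so $\tau_Nb\to\xi_-$. In the same way $\tau_N^{-1}a\to\xi_-$. The points $a$, $s\xi_-$ and $t^{-1}\xi_-$ all differ from $\xi_-$, so the last two conditions hold for large $N$.

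Moreover, $s\xi_-\ne\xi_+$. Otherwise $s\gamma s^{-1}$ and $\gamma$ would share one fixed point, hence both by discreteness, and the parabolic element $s^2$ would fix $\xi_-$. Thus $s\xi_-$ lies outside the closure of $\Phi$, and the first condition in \eqref{condN} also holds for large $N$. This proves (1).

\subsection*{The number of crossings}
By Lemma \ref{hang}(1), $L$ has a diagram with $c_1=c+4k\le5c$ crossings, all essential. Choose a region $R$ of maximal index, a crossing on $\partial R$, and a corner next to that of $R$ at this crossing. Let $Q$ be the region of this corner. Of the two segments bounding the corner, one, say $l$, separates $Q$ from $R$. The other, $l'$, separates $Q$ from a region of lower index. Let $s$ and $r$ be the jumps out of $Q$ across $l$ and $l'$. They have indices $1$ and $-1$, and their fixed points are different.

Add a kink to $l$, with its loop on the side of $R$. Let $X$ be the new crossing, $\Omega$ the inside of the loop, and $D_1$ the new diagram. Then $\Omega$ is a peak, the corner opposite to it lies in $Q$, and at $X$ we have $t=s$. The label of $Q$ is $h=s^{-2}$, and $|F(D_1)|\le3c_1+4$ by \eqref{count}.

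Near the chosen corner, $Q$ is a strip between $l$ and $l'$. We push a finger of $l'$ along this strip towards the kink, winding it around $l$ and $l'$ on the way, and finally encircle $X$ by its tip. While the tip is in the strip, let $x$ be its top color and $\tau$ the jump into it. Initially $\tau=r$, and $\tau$ always remains conjugate to $r$.

A \emph{turn} about $l$ or $l'$ takes the finger out of the strip across that segment and back again, once under and once over. Let $\theta\in\{s,r\}$ be the jump of the segment and $o$ its fixed point. The turn adds four crossings, which are essential if $x\ne o$. It replaces $(x,\tau)$ by $(x',\tau')=(\theta^{\epsilon}x,\theta^{\epsilon}\tau\theta^{-\epsilon})$, where $\epsilon=1$ if the finger first passes under, and $\epsilon=-1$ otherwise. By the rules of Section 2, the only new colors and labels are those of the finger and of the two short segments that cross it:
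\begin{equation}\label{turn}
\begin{array}{c|c|c|c}
\epsilon&\text{top colors}&\text{bottom colors}&\text{labels}\\ \hline
1&x',\ \tau'o&h^{-1}x',\ h^{-1}\tau^{-1}o&\tau'h,\ \tau'\theta h\\
-1&x',\ \tau o&h^{-1}x',\ h^{-1}\tau'^{-1}o&\tau'h,\ \tau\theta h
\end{array}
\end{equation}
The new labels have negative index. So $\Omega$ remains a peak, and each turn adds at most six points to $F$.

Choose the coordinate on $\partial\mathbb H^3$ so that $r(z)=z+1$ and $s(0)=0$. By Shimizu's lemma \cite{Sh}, each parabolic $\lambda\in G$ with a finite fixed point $z_0$ has the form
\begin{equation}\label{shim}
\frac1{\lambda(z)-z_0}=\frac1{z-z_0}+y,\qquad |y|\ge1 .
\end{equation}
We wind the finger in two stages. The first takes care of the points of $F(D_1)$, and the second of the points created by the winding itself.

The first stage is a ping-pong argument. Let $\mathbb D$ be the open unit disc and $\mathbb D'$ the exterior of its closure, including $\infty$. The sets $r^{\pm2}\mathbb D$ are disjoint subsets of $\mathbb D'$. By \eqref{shim}, the sets $s^{\pm2}\mathbb D'$ are disjoint subsets of $\mathbb D$. So the four maps $s^{\pm2}r^{\pm2}$ send $\mathbb D$ onto disjoint subsets of $\mathbb D$. Let $d$ be the least integer with $4^d>6c_1+8$. Starting from $x=\infty$, make two turns to reach $s^2\infty\in\mathbb D$. Then make $4d$ turns to apply any sequence of $d$ of the four maps. All the new crossings are essential, and we can reach $4^d$ distinct points of $\mathbb D$. A coset of $\Z$ meets $\mathbb D$ in at most two points. We can therefore reach a point $x_0\in\mathbb D$ with
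\[
s(x_0+\Z)\cap F(D_1)=\emptyset .
\]

In the second stage we make $N\ge5$ turns about $l'$ with $\epsilon=1$. Their crossings are essential. After $j$ of them the tip has color $x_j=x_0+j$; let $\tau_j$ be the jump into it. Since $|x_N|>4$, formula \eqref{shim} gives
\begin{equation}\label{small}
|s^{\pm1}x_N|<2 .
\end{equation}
If $j\ge5$ and $|z-x_j|\ge2$, the case $z=\infty$ included, then \eqref{shim} gives $|\tau_j^{\pm1}z-x_j|\le2$. Hence
\begin{equation}\label{large}
|\tau_j^{\pm1}z|>2 .
\end{equation}

By \eqref{turn} and $h=s^{-2}$, the $j$th turn of this stage puts $sx_N$ into $F$ only if
\[
sx_N\in\{x_j,\ \tau_j\infty,\ \tau_js^{-1}x_N,\ \tau_j(s^{-1}x_N+1)\}
\quad\text{or}\quad
s^{-1}x_N\in\{x_j,\ \tau_{j-1}^{-1}\infty\}.
\]
For $j\ge6$ we have $|x_j|>5$, and both possibilities are excluded by \eqref{small} and \eqref{large}. The $4d+7$ earlier turns, counting both stages, do not depend on $N$. They add at most $24d+42$ points to $F$. Thus, for some $N$ with $5\le N\le24d+47$, the point $sx_N$ does not belong to the set $F$ of the diagram with the finger. The other conditions in \eqref{cond} also hold. Indeed $a=b=0$, and $|\tau_N^{\pm1}(0)|>2$ by \eqref{large}, whereas $0$ and $s^{\pm1}x_N$ have modulus less than $2$. So Proposition \ref{base} applies.

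The number of crossings in the final diagram is
\[
c_1+1+4(4d+2+N)+4\le c_1+112d+201 .
\]
As $c\ge4$, we have $4^{d-1}\le30c+8\le32c$, so $112d\le56\log_2c+392$. This proves (2), and with it Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from $k\le c$. A semi-adequate or homogeneous diagram has a state surface that is $\pi_1$-injective and $\partial$-$\pi_1$-injective, by the main theorem of Ozawa \cite{O}. The arc $C(Z)$ is the co-core of a band of this surface. If $Z$ is not nugatory, the arc is non-separating in the surface, and so is not homotopic into the boundary of the surface. It is therefore essential in $M$, and $k=0$. Finally, an adequate diagram has no nugatory crossing and has $c(L)$ crossings \cite{T}.
\end{proof}

\section{Application}

Let $D$ be a diagram with base segment $f_2$ produced by Proposition \ref{base}, such as those of Theorem \ref{main}. Let $\Gamma$ be the set of intact corners. Let $\Lambda$ be the set of segments other than $f_1,f_3$ that are not sides of a base region. Take a variable $z_l$ for each $l\in\Lambda$, and put $z_l=1$ on the sides of the base regions other than $f_2$. Up to sign and an additive constant, Yokota's potential function \cite{Y} is
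\[
V(z)=\sum_{g=(Z,R,\alpha,\beta)\in\Gamma}\operatorname{sgn}(g)\operatorname{Li}_2(z_\beta/z_\alpha),
\]
where $\operatorname{sgn}(g)=1$ if $\beta$ follows $\alpha$ counterclockwise, and $\operatorname{sgn}(g)=-1$ otherwise.

\begin{theorem}\label{saddle}
The equations
\begin{equation}\label{eqs}
\exp\Bigl(z_l\frac{\partial V}{\partial z_l}\Bigr)=1,\qquad l\in\Lambda,
\end{equation}
have a solution $\zeta$ such that, for every $g\in\Gamma$, the ratio $\zeta_\beta/\zeta_\alpha\ne0,1,\infty$ is a cross-ratio of the vertices of $S_g$ in the complete structure. The Hessian of $V$ in the variables $\log z_l$ is non-singular at $\zeta$.
\end{theorem}

The formula for $\zeta$ below is the one used for $\cT$ by Cho \cite{C} and McPhail-Snyder \cite{MS}, with both auxiliary vertices placed at $u$.

\begin{proof}
Put $z_{f_3}=0$ and $z_{f_1}^{-1}=0$. Call the crossings other than $Y_2,Y_3$ \emph{ordinary}, and put $\omega_g=1-z_\beta/z_\alpha$ for every corner at an ordinary crossing. Thus $\omega_g=0$ in the base regions, and $\omega_g=1$ along $f_1$ and $f_3$. Both ends of a segment $l\in\Lambda$ are ordinary. Differentiation shows that each end contributes the factor $\omega_{\rm left}/\omega_{\rm right}$ to \eqref{eqs}, where we look along $l$ away from that end. So the equation for $l$ says that the ratio of the values of $\omega$ on the two sides of $l$ is the same at both ends.

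Lift $G$ to $\mathrm{SL}_2(\C)$ so that the Wirtinger generators are unipotent. Choose vectors $U$ and $p_l$ representing $u$ and $p(l)$, and put $q_R=h_RU$. Define
\begin{equation}\label{zeta}
\zeta_l=\frac{\la U,p_l\ra}{\la q_R,p_l\ra}\qquad(l\ne f_2),
\end{equation}
where $R$ is either side of $l$. This agrees with the prescribed values $1$, $0$ and $\infty$, since $q_R=U$ for the base regions. It is finite and non-zero on $\Lambda$, by condition (2) of Lemma \ref{crit}. The ratio $\zeta_\beta/\zeta_\alpha$ is a cross-ratio of $u,h_Ru,p(\alpha),p(\beta)$, and these points are distinct for $g\in\Gamma$. By the Pl\"ucker relation,
\[
1-\frac{\zeta_\beta}{\zeta_\alpha}=\la U,q_R\ra\cdot\frac{\la p_\alpha,p_\beta\ra}{\la U,p_\alpha\ra\la q_R,p_\beta\ra}.
\]
The last factor is the same at the four corners of an ordinary crossing. So $\omega_g$ is proportional to $\la U,q_R\ra$ at each such crossing, and $\zeta$ solves \eqref{eqs}.

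A vector in the kernel of the Hessian gives a solution $z$ of \eqref{eqs} over $\C[\varepsilon]/(\varepsilon^2)$ that reduces to $\zeta$. We show that $z=\zeta$ by building a representation from $z$. Normalize $U=(1,0)$. Let $\mathcal X$ be the cell decomposition of $S^2$ dual to $D$, with the open stars of the two base regions removed. The removed set is connected, so every $1$-cocycle on $\mathcal X$ is a coboundary. The edges of $\mathcal X$ correspond to $\Lambda\cup\{f_1,f_3\}$.

By \eqref{eqs}, the ratios of $\omega$ across these segments form a multiplicative cocycle. Hence there are elements $w_R$, reducing to $\la U,q_R\ra$, such that $w_R=\kappa\omega_g$ at each ordinary crossing, with a unit $\kappa$ depending on the crossing. Here $w_R=0$ for the base regions, and all other $w_R$ are units.

Write $T[v,\lambda]$ for the matrix $\eta\mapsto\eta+\lambda\la\eta,v\ra v$. Consider an ordinary crossing with over-segments $\alpha,\alpha'$ and under-segments $\beta,\beta'$. For a vector $p=(\xi,1)$, put
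\[
q_g=z_\alpha^{-1}U+w_Rp,\qquad v_\beta=z_\beta p-\kappa^{-1}U,
\]
and likewise for the other corners and for $\beta'$. Then $\la q_g,p\ra=z_\alpha^{-1}$ and $\la q_g,v_\beta\ra=1$. It follows that $T[p,\kappa(z_\beta-z_{\beta'})]$ carries the vectors of the two corners along $\beta$ to those along $\beta'$, and carries $v_\beta$ to $v_{\beta'}$. Similarly, $T[v_\beta,\kappa(z_\alpha^{-1}-z_{\alpha'}^{-1})]$ carries the vector of the corner $(\alpha,\beta)$ to that of $(\alpha',\beta)$. Taken as jumps, these matrices satisfy the Wirtinger relation at the crossing.

Let $l\ne f_1,f_3$ be a segment at this crossing, with sides $R$ and $R'$. Put $p_l=p$ if $l$ is over, and $p_l=v_l/z_l$ if $l$ is under. In both cases $\la U,p_l\ra=1$, and the two vectors and the jump from $R$ to $R'$ are
\begin{equation}\label{local}
z_l^{-1}U+w_Rp_l,\qquad z_l^{-1}U+w_{R'}p_l,\qquad T[p_l,\,z_l(w_{R'}-w_R)] .
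\end{equation}
Call the ratio of the first coordinate of a vector to the second its \emph{slope}. For $l\in\Lambda$, the slopes of the two vectors differ by $z_l^{-1}(w_{R'}^{-1}-w_R^{-1})$, which depends neither on $\xi$ nor on the end of $l$ used. Together with the differences across $f_1$ and $f_3$, read at $Y_1$ and $Y_4$, these form an additive cocycle on $\mathcal X$. We can therefore choose the numbers $\xi$ so that every region receives a single vector $q_R$, reducing to the earlier one. The base regions receive $U$.

Now \eqref{local} assigns a single jump to every segment other than $f_1,f_2,f_3$. The jumps of $f_1$ and $f_3$ are given at $Y_1$ and $Y_4$, and we give $f_2$ the jump of $f_3$. This jump fixes $U$ and carries $q_{R_3}$ to $q_{\Delta_3}$. By \eqref{local} it conjugates the jump of $e_3'$ to that of $e_3$, which is the relation at $Y_3$. Since $z_{f_1}^{-1}=0$, we have $q_{R_1}=q_{\Delta_1}$, so the over-segments $e_2$ and $e_2'$ have the same jump. The conjugation relation at $Y_2$ then holds as well, because any one Wirtinger relation follows from the others.

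We have obtained a representation $\rho$ of $G$ over $\C[\varepsilon]/(\varepsilon^2)$ that reduces to the lifted holonomy, and in which every meridian has trace $2$. At the holonomy, the character variety is smooth with tangent space $H^1(G;\mathfrak{sl}_2(\C))$, and the traces of the meridians, one for each cusp, are local coordinates (\cite[Appendix B]{BP}, \cite[Theorem 1.1]{MP}). Hence $\rho$ is conjugate to the holonomy. On the other hand, $U$ and $p_l$ span the fixed lines of the jumps of $f_2$ and $l$. Also $q_R=\rho(h_R)U$, and $z_l=\la U,p_l\ra/\la q_R,p_l\ra$ by \eqref{local}. This expression is invariant under conjugation and under rescaling of $U$ and $p_l$. Comparing it with \eqref{zeta} gives $z=\zeta$.
\end{proof}

Thus every hyperbolic link has a potential function of Yokota's type with an isolated, non-degenerate critical point at the complete structure. For knots, the determinant in the Ohtsuki--Takata invariant of this diagram is defined and non-zero. To deduce the volume conjecture, one would still have to show that the integration cycle can be moved through this point, and that its contribution dominates.

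\end{document}
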